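\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[Cauchy dual subnormality via orthogonal residues]{Cauchy dual subnormality in de Branges-Rovnyak spaces via orthogonal residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a row-valued rational Schur function with simple poles. Chavan, Ghara and Reza characterized the subnormality of the Cauchy dual of the shift on the de Branges-Rovnyak space $\mathcal H(B)$ by the positivity of a sequence of infinite matrices. We give a short, self-contained proof of their theorem. An inspection of $2\times2$ minors shows that the positivity condition holds only when the residues of $B$ are mutually orthogonal, and in that case Poisson's formula provides an explicit normal extension. No subnormality criterion or model theorem is needed. As a by-product, their sufficient condition for subnormality is shown to be always necessary.
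\end{abstract}

\maketitle

\section{Subnormality of Cauchy duals of $2$-isometries}

The Cauchy dual subnormality problem grew out of Athavale's observation that inverting the weights of a completely hyperexpansive weighted shift produces a subnormal contraction (see \cite{At} and \cite[Question 2.11]{Ch}). The answer is affirmative for several classes of $2$-isometries (see \cite{ACJS, BS}), but negative in general, even for cyclic ones (see \cite{ACJS, ACJS-1}). Chavan, Ghara and Reza \cite{CGR} approached the cyclic case through de Branges-Rovnyak spaces. Their main theorem is a subnormality criterion for rational symbols with simple poles, from which they obtained an affirmative answer for the Dirichlet-type spaces of measures carried by two antipodal points. Khasnis and Sholapurkar \cite{KS} later used the criterion to find a counterexample given by a measure with two atoms.

Let $T$ be a bounded linear operator on a complex Hilbert space $\mathcal H$. It is a {\it $2$-isometry} if $T^{*2}T^2-2T^*T+I=0$, and it is {\it subnormal} if it is the restriction of a bounded normal operator to a closed invariant subspace. When $T$ is left-invertible, $T^*T$ is invertible, and $T'=T(T^*T)^{-1}$ is called the {\it Cauchy dual} of $T$ (see \cite{S}).

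The only proof of the criterion known to us is the original one. It passes through a criterion for general reproducing kernels and another for general symbols (see \cite[Theorems 3.3 and 3.5]{CGR}; we follow the numbering of the arXiv version). These rest on Agler's characterization of subnormal contractions \cite[Theorem 3.1]{Ag}, on Shimorin's analytic model \cite{S}, and on structural facts about $\mathcal H(B)$ from \cite{AM, BB}. The aim of this note is to prove the criterion without any of these results, using only partial fractions, $2\times 2$ determinants and Poisson's formula.

\section{Main result}

Let $\mathbb D$ be the open unit disc and $\mathbb T$ its boundary. The {\it Schur class} $\mathcal S(\mathbb C^k,\mathbb C)$ consists of the rows $B=(b_1,\ldots,b_k)$ of holomorphic functions on $\mathbb D$ with $\|B(z)\|^2=\sum_j|b_j(z)|^2\leqslant1$. The {\it de Branges-Rovnyak space} $\mathcal H(B)$ is the Hilbert space of holomorphic functions on $\mathbb D$ with reproducing kernel
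\[
\kappa_B(z,w)=\frac{1-B(z)B(w)^*}{1-z\overline w},\qquad z,w\in\mathbb D.
\]
We write $\mathscr M_z$ for multiplication by $z$ on $\mathcal H(B)$. An infinite matrix is {\it formally positive semi-definite} if all its finite upper left corners are positive semi-definite.

The equivalence of (i) and (ii) below is \cite[Theorem 2.1]{CGR}, under the same hypotheses. The two additional conditions are what make the proof short.

\begin{theorem}\label{main}
Let $\alpha_1,\ldots,\alpha_k\in\mathbb C\setminus\overline{\mathbb D}$ be distinct, let $p_1,\ldots,p_k$ be polynomials of degree at most $k$, and put
\[
B(z)=\frac{(p_1(z),\ldots,p_k(z))}{(z-\alpha_1)\cdots(z-\alpha_k)},\qquad a_r=\prod_{t\neq r}(\alpha_r-\alpha_t).
\]
Suppose that $B\in\mathcal S(\mathbb C^k,\mathbb C)$, that $B(0)=0$, and that $\mathscr M_z$ is bounded on $\mathcal H(B)$. For $l\geqslant0$, let $A_l$ be the matrix whose entries, for $m,n\geqslant0$, are
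\[
A_l(m,n)=\sum_{r,t=1}^k\Big(\frac{1}{a_r\overline{a_t}}\sum_{j=1}^kp_j(\alpha_r)\overline{p_j(\alpha_t)}\Big)\Big(1-\frac1{\alpha_r\overline\alpha_t}\Big)^l\frac{1}{\alpha_r^{m+2}\,\overline\alpha_t^{\,n+2}}.
\]
Then $\mathscr M_z$ is left-invertible, and the following are equivalent:
\begin{enumerate}
\item[(i)] $\mathscr M_z'$ is subnormal.
\item[(ii)] $A_l$ is formally positive semi-definite for every $l\geqslant1$.
\item[(iii)] $A_l$ is formally positive semi-definite for infinitely many $l$.
\item[(iv)] $\sum_{j=1}^kp_j(\alpha_r)\overline{p_j(\alpha_t)}=0$ whenever $r\neq t$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (iv) says that the residues of $B$ are mutually orthogonal. Its sufficiency for (i) was deduced from the criterion in \cite[Corollary 2.3]{CGR}. Its necessity was obtained in \cite[Corollary 4.3]{CGR}, by way of the Hausdorff moment problem and Mergelyan's theorem, only under restrictions on the products $\alpha_r\overline\alpha_t$. These exclude, for instance, two poles on the same ray from the origin. To the best of our knowledge, the unrestricted necessity is new.
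\end{remark}

The note is arranged as follows. In Section 3, we show that $\mathscr M_z'$ shifts the vectors representing Taylor coefficients (see Lemma \ref{shift}). In Section 4, we prove Theorem \ref{main} and apply it to scalar symbols (see Corollary \ref{scalar}). The references serve only for attribution, and none of them is used in the proofs.

\section{The Cauchy dual of the shift on a de Branges-Rovnyak space}

Let $B\in\mathcal S(\mathbb C^k,\mathbb C)$. Since $\kappa_B(w,w)\leqslant(1-|w|^2)^{-1}$, norm convergence in $\mathcal H(B)$ implies locally uniform convergence. Each Taylor coefficient is therefore a bounded linear functional, and there are vectors $e_n\in\mathcal H(B)$ with
\[
f(z)=\sum_{n\geqslant0}\inp{f}{e_n}z^n,\qquad f\in\mathcal H(B).
\]
Only $f=0$ is orthogonal to all of them, so their linear span is dense.

The formulas in the next lemma occur in the proofs of \cite[Theorems 3.3 and 3.5]{CGR}, and they reflect the classical contractivity of the backward shift on $\mathcal H(B)$ (see \cite{BB}). We derive them directly from the kernel.

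\begin{lemma}\label{shift}
Let $B(z)=\sum_{n\geqslant1}B_nz^n$ belong to $\mathcal S(\mathbb C^k,\mathbb C)$. Then, for $m,n\geqslant0$,
\begin{equation}\label{gram}
\inp{e_n}{e_0}=\delta_{n,0},\qquad \inp{e_n}{e_m}-\inp{e_{n+1}}{e_{m+1}}=B_{m+1}B_{n+1}^*.
\end{equation}
If $\mathscr M_z$ is bounded, then it is left-invertible and $\mathscr M_z'e_n=e_{n+1}$ for all $n\geqslant0$.
\end{lemma}

\begin{proof}
The $m$th Taylor coefficient of $\kappa_B(\cdot,w)$ is $\inp{\kappa_B(\cdot,w)}{e_m}=\overline{e_m(w)}$. Expanding $e_m$ in turn, we get
\[
\kappa_B(z,w)=\sum_{m,n\geqslant0}\inp{e_n}{e_m}z^m\overline w^{\,n}.
\]
Now \eqref{gram} follows by comparing coefficients in the identities $\kappa_B(0,w)=1$ and $(1-z\overline w)\kappa_B(z,w)=1-B(z)B(w)^*$.

By \eqref{gram}, every finitely supported scalar sequence $(x_n)$ satisfies
\[
\Big\|\sum_n x_ne_n\Big\|^2-\Big\|\sum_n x_ne_{n+1}\Big\|^2=\Big\|\sum_n x_nB_{n+1}^*\Big\|^2\geqslant0.
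\]
Hence $Se_n=e_{n+1}$ defines a contraction $S$ on $\mathcal H(B)$. Suppose that $T=\mathscr M_z$ is bounded. As $T$ shifts Taylor coefficients, $T^*e_0=0$ and $T^*e_{n+1}=e_n$. Consequently,
\[
T^*Sf=f,\qquad ST^*f=f-\inp{f}{e_0}e_0,
\]
first for $f=e_n$ and then for all $f\in\mathcal H(B)$. The first identity gives $S^*T=I$, so $T$ is left-invertible. The second, applied to $f=Tg$, gives $ST^*T=T$. Thus $S=T'$.
\end{proof}

\section{Proof of the main theorem and a consequence}

\begin{proof}[Proof of Theorem \ref{main}]
Left-invertibility is part of Lemma \ref{shift}. Set
\[
\beta_r=\frac1{\overline\alpha_r}\in\mathbb D,\qquad v_r=-\frac{(p_1(\alpha_r),\ldots,p_k(\alpha_r))}{\alpha_r^2a_r},\qquad c_{rt}=v_rv_t^*.
\]
In this notation, (iv) means that $c_{rt}=0$ for $r\neq t$, and
\begin{equation}\label{entries}
A_l(m,n)=\sum_{r,t=1}^kc_{rt}(1-\overline\beta_r\beta_t)^l\,\overline\beta_r^{\,m}\beta_t^n.
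\end{equation}
Since $B(0)=0$, each $p_j(z)/z$ is a polynomial of degree less than $k$. As in \cite{CGR}, we expand $B(z)/z$ in partial fractions:
\begin{equation}\label{fractions}
B(z)=z\sum_{r=1}^k\frac{v_r}{1-\overline\beta_rz}.
\end{equation}
Thus $B_{m+1}=\sum_r\overline\beta_r^{\,m}v_r$, and \eqref{gram} gives
\begin{equation}\label{key}
\inp{e_n}{e_m}-\inp{e_{n+1}}{e_{m+1}}=A_0(m,n).
\end{equation}

\smallskip
(i)$\Rightarrow$(iii): Let $N$ be a normal extension of $\mathscr M_z'$, so that $Ne_n=e_{n+1}$ by Lemma \ref{shift}. The self-adjoint operator $D=I-N^*N$ commutes with $N$. Together with \eqref{entries}, this yields the two recursions
\[
D^{l+2}=D^{l+1}-N^*D^{l+1}N,\qquad A_{l+1}(m,n)=A_l(m,n)-A_l(m+1,n+1).
\]
Starting from \eqref{key}, we obtain $A_l(m,n)=\inp{D^{l+1}e_n}{e_m}$ for all $l\geqslant0$ by induction. If $l$ is odd, then $D^{l+1}\geqslant0$, and so $A_l$ is formally positive semi-definite.

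\smallskip
(ii)$\Leftrightarrow$(iii)$\Leftrightarrow$(iv): For a polynomial $p(z)=\sum_nx_nz^n$, formula \eqref{entries} gives
\[
\sum_{m,n}A_l(m,n)\,\overline{x_m}\,x_n=\sum_{r,t=1}^kc_{rt}(1-\overline\beta_r\beta_t)^l\,\overline{p(\beta_r)}\,p(\beta_t).
\]
The points $\beta_r$ are distinct, so the values $p(\beta_r)$ can be prescribed freely. Hence $A_l$ is formally positive semi-definite precisely when the $k\times k$ matrix $C_l=\big(c_{rt}(1-\overline\beta_r\beta_t)^l\big)_{r,t}$ is positive semi-definite. Under (iv), every $C_l$ is diagonal with nonnegative entries, which gives (ii). Trivially, (ii) implies (iii).

Assume (iii) and fix $r\neq t$. For infinitely many $l$, the $2\times2$ principal minor of $C_l$ with indices $r,t$ is nonnegative, that is,
\[
|c_{rt}|^2\leqslant c_{rr}c_{tt}\bigg(\frac{(1-|\beta_r|^2)(1-|\beta_t|^2)}{|1-\overline\beta_r\beta_t|^2}\bigg)^{l}.
\]
The fraction lies in $(0,1)$, because its denominator exceeds its numerator by $|\beta_r-\beta_t|^2>0$. Letting $l\to\infty$, we get $c_{rt}=0$. This is (iv).

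\smallskip
(iv)$\Rightarrow$(i): Since $\|B\|\leqslant1$ on $\mathbb T$, the formula
\begin{equation}\label{measure}
\sigma=\big(1-\|B(e^{i\theta})\|^2\big)\frac{d\theta}{2\pi}+\sum_{r=1}^k\nu_r\delta_{\beta_r},\qquad \nu_r=\frac{c_{rr}}{1-|\beta_r|^2},
\end{equation}
defines a finite positive measure on $\overline{\mathbb D}$, the first term being carried by $\mathbb T$. By \eqref{fractions} and the orthogonality of the $v_r$,
\[
\|B(\zeta)\|^2=\sum_{r=1}^k\nu_r\frac{1-|\beta_r|^2}{|\zeta-\beta_r|^2},\qquad\zeta\in\mathbb T.
\]
Poisson's formula therefore gives
\[
\int z^n\,d\sigma=\delta_{n,0}-\sum_{r=1}^k\nu_r\beta_r^n+\sum_{r=1}^k\nu_r\beta_r^n=\delta_{n,0},\qquad n\geqslant0.
\]
Also, as $1-|z|^2$ vanishes on $\mathbb T$,
\[
\int z^n\overline z^{\,m}\,d\sigma-\int z^{n+1}\overline z^{\,m+1}\,d\sigma=\sum_{r=1}^kc_{rr}\overline\beta_r^{\,m}\beta_r^n=A_0(m,n).
\]
In view of \eqref{gram} and \eqref{key}, the Hermitian matrices $\big(\inp{e_n}{e_m}\big)$ and $\big(\int z^n\overline z^{\,m}d\sigma\big)$ have the same first row, hence the same first column, and the same differences along every diagonal. They are therefore equal, and $e_n\mapsto z^n$ extends to a linear isometry from $\mathcal H(B)$ into $L^2(\sigma)$. By Lemma \ref{shift}, this isometry intertwines $\mathscr M_z'$ with multiplication by $z$ on $L^2(\sigma)$, which is normal. Thus $\mathscr M_z'$ is subnormal.
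\end{proof}

\begin{remark}
The argument for (i)$\Rightarrow$(iii) is the easy half of Agler's criterion \cite{Ag}, restricted to even powers of $D$. The hard half is replaced by the estimate on minors and the measure \eqref{measure}. For $k=1$, this measure is, up to complex conjugation, the one found in \cite[Theorem 5.2(i)]{CGR}. For every $k$, the proof identifies a subnormal $\mathscr M_z'$ with multiplication by $z$ on the closure of the polynomials in $L^2(\sigma)$.
\end{remark}

We end with the scalar case, where (iv) is especially restrictive.

\begin{corollary}\label{scalar}
Let $b(z)=p(z)/\prod_{r=1}^k(z-\alpha_r)$ belong to $\mathcal S(\mathbb C,\mathbb C)$, where $\alpha_1,\ldots,\alpha_k\in\mathbb C\setminus\overline{\mathbb D}$ are distinct and $p$ is a polynomial of degree at most $k$ with $p(0)=0$. Suppose that $\mathscr M_z$ is bounded on $\mathcal H(b)$. Then $\mathscr M_z'$ is subnormal if and only if $b$ has at most one pole.
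\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $B=(b,0,\ldots,0)$, for which $\mathcal H(B)=\mathcal H(b)$. Condition (iv) says that $p(\alpha_r)\neq0$ for at most one $r$.
\end{proof}

\end{document}
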